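\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_+}

\begin{document}

\begin{center}{\Large\bf Stability windows for metric fluctuations in Lifshitz}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically when the Lifshitz vacuum of the massive vector model has growing modes, for Dirichlet or Neumann boundary conditions on the momentum density and the energy density. The result covers every bulk dimension from four upwards and all $z>1$ outside a discrete set. The number of growing modes equals the number of negative static response coefficients, and we compute these coefficients in closed form. Neumann conditions for the momentum density alone are always stable, as earlier numerical work at two values of $z$ suggested. The other choices alternate between stability and instability as $z$ increases. In four dimensions, freeing the source for the energy density gives an instability for $z<4$, but the theory with both sources free is stable for $4<z<5.42\ldots$ and for $6<z<8$. The standard Dirichlet theory is stable for $z<4$ and unstable for $4<z<6$. In every stable case the canonical energy is positive.
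\end{abstract}

\section{Introduction}

Field theories invariant under $t\to\ell^z t$, $\vec x\to\ell\vec x$ have a candidate holographic description in terms of the spacetime \cite{KLM}
\begin{equation}\label{lif}
ds^2=-r^{2z}dt^2+r^2d\vec x^{\,2}+\frac{dr^2}{r^2},
\end{equation}
where $\vec x$ has $n\ge2$ components and $z>1$. The leading behaviour of the metric at large $r$ supplies the sources for the energy density $\mathcal E$, the momentum density $\mathcal P_i$ and their fluxes \cite{RS,Ross}. A Dirichlet boundary condition fixes a source. A Neumann condition fixes the corresponding vev, so that part of the boundary geometry fluctuates. For AdS these choices have been studied in \cite{IW,CM,WW}. For a probe scalar on \eqref{lif} they were studied in \cite{AR1,Keeler}, and \cite{AR1} found that a normalizable boundary condition can be unstable, with a growth rate proportional to $k^z$.

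Our starting point is the work of Andrade and Ross \cite{AR} on metric fluctuations for $n=2$. They showed that Neumann conditions are normalizable for $\mathcal P_i$ when $z>2$, and for $\mathcal E$ at all $z$. They then searched numerically for growing modes at $z=5/2$ and $z=7/2$, with a hard wall in the interior. They saw an instability at large momentum exactly when $\mathcal E$ had Neumann conditions. They left open the dependence on $z$, and the positivity of the inner product at non-zero momentum. Later work with Dirichlet conditions includes correlation functions at $z=2$ \cite{Zingg} and numerical quasinormal modes of black branes \cite{AP}.

In this paper we solve the mode stability problem on the full spacetime \eqref{lif}, for general $n$ and $z$. We allow Neumann conditions for $\mathcal P_i$ when $z>n$ and for $\mathcal E$ when $z>n-2$; for $n=2$ these are the ranges of \cite{AR}. To state the result, let $\Delta=n+z$ and
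\begin{gather}
\delta_\pm=\tfrac12\Big(\Delta\pm\sqrt{\Delta^2+8(z-1)(z-n)}\Big),\qquad g_T^2=2z(z-1),\qquad g_E^2=\frac{2(n-1)}{n}\,g_T^2,\nonumber\\
\gamma_E=\tfrac12(\delta_-+g_E),\qquad \gamma_T=1+\tfrac12(g_T-\Delta),\label{defs}
\end{gather}
with $g_T,g_E>0$, and write $\fl{x}=\max(\lfloor x\rfloor,0)$. \emph{At each non-zero momentum, the number of exponentially growing modes, counted with multiplicity, is $N_E+N_L+(n-1)N_T$. Here $N_E,N_L,N_T\in\{0,1\}$ are given by}
\begin{equation}\label{main}
\begin{aligned}
N_E&\equiv\fl{\Delta/2}+\fl{\gamma_E} &&\text{if $\mathcal E$ is Neumann},\\
N_L&\equiv\fl{(z-n)/2} &&\text{if $\mathcal P_i$ is Dirichlet and $z>n+2$},\\
N_T&\equiv\fl{(z-n)/2}+\fl{\gamma_T} &&\text{if $\mathcal P_i$ is Dirichlet and $z>n+2$},
\end{aligned}
\end{equation}
\emph{modulo $2$, and each vanishes otherwise. When all three vanish, the canonical energy is positive.} If $\mathcal E$ is Neumann, or if $\mathcal P_i$ is Dirichlet and $z\ge n+2$, we exclude the isolated values of $z$ where $z-n$ is an even integer or a relevant $\gamma$ is a positive integer.

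This confirms the pattern found in \cite{AR} at $z=5/2$ and $7/2$, and shows that it changes at larger $z$. There are open ranges of $z$ where the source for the energy density can be freed without producing a growing mode or a ghost. There are also ranges where the standard Dirichlet theory is unstable.

Section \ref{lin} gives the linearised equations and solves the static problem. In section \ref{en} we write the energy as a sum of squares. Section \ref{bc} describes the boundary conditions and proves stability when the energy integral converges. The remaining cases are treated in section \ref{stab}, which ends with the list of stable ranges for $n=2$. Three calculations are placed in appendices.

\section{Linearised equations}\label{lin}

We use the massive vector model \cite{Taylor},
\begin{equation}\label{act}
S=\int d^{n+2}x\sqrt{-g}\,\Big(R-2\Lambda-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu\Big),
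\end{equation}
with $m^2=nz$ and $-2\Lambda=z^2+(n-1)z+n^2$. The metric \eqref{lif} is supported by $A=\alpha r^zdt$, where $\alpha z=g_T$. We take perturbations proportional to $\exp(\lambda t+ikx)$ with $k>0$, so growing modes have $\re\lambda>0$. We abbreviate
\begin{equation}
\rho=\ln r,\qquad D=\partial_\rho,\qquad \kappa=k/r,\qquad \Omega=\lambda/r^z,\qquad \eps=z-1 .
\end{equation}
The perturbations split into tensors, vectors and scalars with respect to the directions transverse to $x$.

\subsection{Vector and tensor perturbations}

Tensor modes exist only for $n\ge3$ and obey the massless scalar wave equation. We give them Dirichlet conditions, for which the usual energy is positive and there is no growing mode.

There is one vector sector for each of the $n-1$ transverse directions $y$. We replace $dy$ by $dy+C_adx^a$ in \eqref{lif}, with $x^a=(t,\rho,x)$, and add $rq\,(dy+C_adx^a)$ to $A$. With $H=dC$, the quadratic Lagrangian is
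\begin{equation}
r^\Delta\Big[-\tfrac14r^2H_{ab}H^{ab}-\tfrac12rq\,F^{ab}H_{ab}-\tfrac12r^{-2}\partial_a(rq)\partial^a(rq)-\tfrac12m^2q^2\Big].
\end{equation}
As in \cite{KI}, the equation for $C_a$ is solved by a potential,
\begin{equation}
r^{\Delta+1}(rH^{ab}+qF^{ab})=i\eta^{abc}\partial_c(r^n\vartheta),
\end{equation}
where $\eta$ is the alternating symbol with $\eta^{t\rho x}=1$. In particular $H_{tx}=ir^z(D+n)\vartheta$. The identity $dH=0$ and the equation for $q$ become
\begin{equation}\label{vec}
\begin{aligned}
(D+z)(D+n)\vartheta&=\Omega^2\vartheta+\kappa(\kappa\vartheta+g_Tq),\\
(D+\Delta-1)(D+1)q&=(\Omega^2+\kappa^2+nz)q+g_T(\kappa\vartheta+g_Tq).
\end{aligned}
\end{equation}

\subsection{Scalar perturbations}

We use Hamiltonian variables, in the spirit of \cite{Moncrief}. We set $A_x=0$ and put the spatial metric in the planar version of the quasi-spherical form \cite{Bartnik},
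\begin{equation}\label{gauge}
h=\exp(2u)\,d\rho^2+r^2(dx+\beta\,d\rho)^2+r^2d\vec x_\perp^{\,2}.
\end{equation}
For $k\neq0$ these conditions determine the diffeomorphism algebraically, so all the variables below are gauge invariant.

The lapse is $N=r^z(1+\phi)$, and the momentum conjugate to $A_i$ has components $E^\rho=-g_Tr^n(1+e)$ and $E^x=-g_Tr^n\tilde e$. We trade $\beta,\tilde e$ for $\mu,\chi$, and introduce the fractional perturbation $\psi$ of the charge density, by
\begin{equation}\label{evenvars}
\partial_x\beta=\kappa^2\mu+\eps e-nu,\qquad \partial_x(\tilde e+\beta)=-\kappa^2\chi,\qquad \frac{\partial_iE^i}{\sqrt h}=-ng_T(1+\psi).
\end{equation}
We call these variables even, after their behaviour under time reflection. The odd variables $v,X,j,p$ parametrise $A_\rho$ and the orthonormal components of the extrinsic curvature:
\begin{equation}\label{oddvars}
\begin{gathered}
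A_\rho=-g_Tv,\qquad K_{\hat y\hat y}=X-j,\qquad K_{\hat\rho\hat x}=-r^{-1}\partial_xj,\\
K_{\hat x\hat x}+(n-1)K_{\hat y\hat y}=n(p-j).
\end{gathered}
\end{equation}

The equations are derived in appendix \ref{deriv}. There are three constraints,
\begin{align}
(D+\Delta-2)\mu&=-u-\eps\chi,\label{C1}\\
(D+n-\eps)e&=n\psi+\kappa^2(\chi+\mu),\label{C2}\\
(D+1)p&=-(n-1)X+\kappa^2j/n.\label{C3}
\end{align}
The lapse is $\phi=z\chi-\psi$. Writing $w=nu-\eps e$, the evolution equations are
\begin{align}
\Omega\mu&=X+\eps v,\label{E1}\\
\Omega e&=-n(p-j+zv)-\kappa^2v,\label{E2}\\
\Omega u&=-(D+\Delta-1)X+\eps(j-zv),\label{E3}\\
n\Omega p&=(n-1)w-\kappa^2[\phi+(\Delta-1)\mu],\label{E4}\\
\Omega j&=-D\phi+(\Delta-1)u+\eps\psi,\label{E5}\\
\Omega(j-zv)&=(D+2z-1)\psi-ze+(n-1)u.\label{E6}
\end{align}
Three of these nine equations are algebraic, so the space of solutions is six-dimensional.

We will use three consequences. The first is the difference of \eqref{E5} and \eqref{E6}. The others follow by applying $D+\Delta+z-2$ to \eqref{E1} and $D+z+1$ to \eqref{E4}:
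\begin{align}
\Omega v&=-D\chi+u+e-\psi,\label{E7}\\
\Omega(\chi+\mu)&=-j-(D+n-1)v,\label{E8}\\
n\Omega X&=-(D+z+1)w-\kappa^2[\eps\chi+(\Delta-1)\mu].\label{E9}
\end{align}

The exponents $\delta_\pm$ are the roots of $\delta^2-\Delta\delta-2\eps(z-n)$. This polynomial equals $1-\Delta$ at $\delta=2z-1$. It equals $-2[\Delta-2+\eps(z-n)]$ at $\delta=2$ and at $\delta=\Delta-2$. Hence the roots are real, and
\begin{equation}\label{ineq}
\delta_+>2z-1>g_E;\qquad\quad \delta_-<2<\delta_+\ \text{ and }\ \delta_+>\Delta-2\quad\text{if } z>n-2 .
\end{equation}

\subsection{Static perturbations}\label{static}

At $\lambda=0$ the even and odd variables decouple. For the odd ones, \eqref{E1}, \eqref{E8} and \eqref{E2} give $X$, $j$ and $p$ in terms of $v$, and \eqref{C3} becomes
\begin{equation}\label{sodd}
(D+n)(D+z)v=\kappa^2v .
\end{equation}
For the even ones, \eqref{E4} and \eqref{E9} give $(D+\Delta)w=\kappa^2(\chi-\psi)$, while \eqref{E6} and \eqref{E7} give $D(\chi-\psi)=w+2\eps\psi$. We also write \eqref{E6} as $n(D+2z-1)\psi=(\Delta-1)e-(n-1)w$, act with $D+n-\eps$, and use \eqref{C2} and \eqref{E4}. The result is
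\begin{equation}\label{seven}
\begin{aligned}
\big[(D+1)(D+\Delta-1)-\kappa^2\big](w/\kappa)&=2\eps\kappa\psi,\\
\big[(D+\delta_+)(D+\delta_-)-\kappa^2\big]\psi&=\frac{2z(n-1)}{n}\,w .
\end{aligned}
\end{equation}
The other even variables are determined by $w$ and $\psi$.

After removing a factor $r^{-\Delta/2}$ and rescaling $\psi$ by a constant, all the static equations take the form
\begin{equation}\label{model}
\big[(\kappa\partial_\kappa)^2-a^2-\kappa^2\big]f_1=g\kappa f_2,\qquad
\big[(\kappa\partial_\kappa)^2-b^2-\kappa^2\big]f_2=g\kappa f_1,
\end{equation}
with the parameters in table \ref{tab1}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Channel & $(f_1,f_2)$ & $a$ & $b$ & $g$\\ \hline\hline
Energy density & $(w/\kappa,\psi)$ & $(\Delta-2)/2$ & $(\delta_+-\delta_-)/2$ & $g_E$\\ \hline
Longitudinal momentum & $(v,0)$ & $(z-n)/2$ & -- & $0$\\ \hline
Transverse momentum & $(\vartheta,q)$ & $(z-n)/2$ & $(3z+n-2)/2$ & $g_T$\\ \hline
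\end{tabular}
\caption{Parameters of the static problem \eqref{model}.}\label{tab1}
\end{table}

At large $\kappa$, half of the solutions behave as $\exp(-\kappa)$ and half as $\exp\kappa$, up to powers. At small $\kappa$ there are Frobenius solutions $F_{\pm a}$ beginning with $(\kappa^{\pm a},0)$, and $G_{\pm b}$ beginning with $(0,\kappa^{\pm b})$. The decaying solution that does not contain $G_{-b}$ is $F_{-a}+\mathcal RF_a+\text{const}\times G_b$. We prove in appendix \ref{conn} that
\begin{equation}\label{R}
\mathcal R=4^{-a}\,\frac{\Gamma(-a)}{\Gamma(a)}\,\frac{\mathcal G(1+b+a)}{\mathcal G(1+b-a)},\qquad
\mathcal G(s)=\frac{\Gamma\big(\frac{s+g}2\big)\Gamma\big(\frac{s-g}2\big)}{\Gamma\big(\frac s2\big)^2}.
\end{equation}
We denote its values in the three channels by $\mathcal R_E$, $\mathcal R_L$ and $\mathcal R_T$.

\section{Energy and inner product}\label{en}

Our main tool is the canonical energy \cite{HW}, split into kinetic and potential parts as in \cite{PW}. In each sector we will find sesquilinear forms, antilinear in the first argument, such that
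\begin{equation}\label{green}
\cH(\Psi_1,\Psi_2)=DB(\Psi_1,\Psi_2)+\lambda_2\,\varpi(\Psi_1,\Psi_2).
\end{equation}
Here $\Psi_2$ is a solution with exponent $\lambda_2$, while $\Psi_1$ need only satisfy the constraints. The form $\varpi$ is the anti-Hermitian symplectic density, so the inner product is proportional to $i\int\varpi\,d\rho$. The energy density $\cH$ will be Hermitian and \emph{positive definite at every radius}.

For two solutions, \eqref{green} implies
\begin{equation}\label{wr}
DW(\Psi_1,\Psi_2)=-(\bar\lambda_1+\lambda_2)\varpi(\Psi_1,\Psi_2),\qquad W(\Psi_1,\Psi_2)=B(\Psi_1,\Psi_2)-\overline{B(\Psi_2,\Psi_1)},
\end{equation}
so $W$ is the symplectic flux. For a single solution, the energy flux $J=\re[\bar\lambda B(\Psi,\Psi)]$ obeys
\begin{equation}\label{flux}
DJ=(\re\lambda)\,\cH,\qquad\quad |J|\le\tfrac12r^z\cH .
\end{equation}
The equation holds because $\varpi(\Psi,\Psi)$ is imaginary. The inequality will be visible from the explicit forms.

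\subsection{Vector perturbations}

The data are $\Psi=(\vartheta,q,\pi_\vartheta,\pi_q)$, with $\pi_\vartheta=\Omega\vartheta$ and $\pi_q=\Omega q$ on solutions. There are no constraints. Equations \eqref{green} and \eqref{flux} follow directly from \eqref{vec}, with
\begin{align}
r^{-\Delta}\cH&=|\pi_\vartheta|^2+|\pi_q|^2+|(D+n)\vartheta|^2+|(D+1)q|^2+|\kappa\vartheta+g_Tq|^2+(\kappa^2+nz)|q|^2,\nonumber\\
r^{-\Delta}B&=\bar\vartheta_1(D+n)\vartheta_2+\bar q_1(D+1)q_2,\label{Hvec}\\
r^{-n}\varpi&=\bar\pi_{\vartheta1}\vartheta_2-\bar\vartheta_1\pi_{\vartheta2}+\bar\pi_{q1}q_2-\bar q_1\pi_{q2}.\nonumber
\end{align}

\subsection{Scalar perturbations}

We start from the Hermitian forms associated with
\begin{align}
\mathcal U&=n(n-1)u^2-2u[(\Delta-1)\kappa^2\mu+(n-1)\eps e]+z\eps(e^2+\kappa^2\chi^2)+n\eps\psi^2,\label{U}\\
\mathcal T&=n(n-1)(X-p)^2+n\eps(p-j+zv)^2+z\eps\kappa^2v^2+2\kappa^2jp,
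\end{align}
and from
\begin{equation}
\Theta_{12}=r^n\big[n\bar u_1p_2-\kappa^2\bar\mu_1j_2-\eps\bar e_1(j_2-zv_2)\big],\qquad \varpi(\Psi_1,\Psi_2)=\Theta_{12}-\overline{\Theta_{21}} .
\end{equation}
Using \eqref{C1}, \eqref{C2} for $\Psi_1$ and \eqref{E4}--\eqref{E6} for $\Psi_2$ gives
\begin{equation}\label{Uid}
r^\Delta\mathcal U(\Psi_1,\Psi_2)=D\big[r^\Delta(\eps\bar e_1\psi_2-\kappa^2\bar\mu_1\phi_2)\big]+\lambda_2\Theta_{12}.
\end{equation}
Equations \eqref{C3} and \eqref{E3} imply
\begin{equation}\label{shear}
n(D+z)(X-p)=-n\eps(p-j+zv)-\kappa^2j-n\Omega u .
\end{equation}
Using this, \eqref{E1} and \eqref{E2} for $\Psi_2$, and \eqref{C3} for $\Psi_1$, gives
\begin{equation}\label{Tid}
r^\Delta\mathcal T(\Psi_1,\Psi_2)=-D\big[nr^\Delta\bar p_1(X_2-p_2)\big]-\lambda_2\overline{\Theta_{21}} .
\end{equation}

Neither $\mathcal U$ nor $\mathcal T$ is positive, but each becomes so after subtracting a total derivative. Define
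\begin{equation}
\zeta=\frac{np}{\kappa^2+n\eps},\qquad
\cH=r^\Delta(\mathcal U+\mathcal T)-D\big[r^\Delta\kappa^2\big((\Delta-1)|\mu|^2+\bar p\zeta\big)\big].
\end{equation}
Evaluating the derivative with \eqref{C1} and \eqref{C3}, we find
\begin{equation}\label{Hsc}
r^{-\Delta}\cH=\sum_{i=1}^3\big(|U_i|^2+|V_i|^2\big)+\frac{\eps(\Delta-1)}{n}|e|^2+\frac{(n-1)(\Delta-1)}{z}\kappa^2|\mu|^2+n\eps\kappa^2|\zeta|^2,
\end{equation}
where
\begin{equation}
\begin{aligned}
U_1&=\sqrt{(n-1)/n}\;w, & V_1&=\sqrt{n(n-1)}\,(X-\eps\zeta),\\
U_2&=\sqrt{n\eps}\;\psi, & V_2&=\sqrt{n\eps}\,(zv-j+\eps\zeta),\\
U_3&=\sqrt{\eps/z}\;\kappa\,[z\chi+(\Delta-1)\mu],\quad & V_3&=\sqrt{z\eps}\;\kappa\,(v+\zeta).
\end{aligned}
\end{equation}
This is positive definite in all nine variables, for every $n\ge2$ and $z>1$. Adding \eqref{Uid} and \eqref{Tid} gives \eqref{green}, with
\begin{equation}\label{Bsc}
r^{-\Delta}B=\eps\bar e_1\psi_2-\kappa^2\bar\mu_1[\phi_2+(\Delta-1)\mu_2]-n\bar p_1(X_2-\eps\zeta_2).
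\end{equation}
Substituting \eqref{E1}, \eqref{E2} and \eqref{E4} gives $J=-r^{\Delta+z}\re\sum_i\bar U_iV_i$. This proves the inequality in \eqref{flux}.

\subsection{Regularity at $r=0$}\label{reg}

We call a solution regular if $\int\cH\,d\rho$ converges at $r=0$, and denote the space of regular solutions by $\mathcal D_\lambda$. We need four properties of this space.

(a) \emph{For $\re\lambda>0$, a solution is regular if and only if $J\ge0$ everywhere, and then $J\to0$ as $r\to0$.} By \eqref{flux}, $DJ\ge2(\re\lambda)r^{-z}|J|$. If $J\ge0$ everywhere, then as $r\to0$ it decays at least as fast as $\exp(-2\re\lambda/zr^z)$, and $\cH=DJ/\re\lambda$ is integrable. If $J$ is negative somewhere, it diverges exponentially as $r\to0$, and so does the energy. Regularity is therefore the usual ingoing condition.

(b) \emph{For $\re\lambda>0$, $\mathcal D_\lambda$ has half the dimension of the solution space and depends holomorphically on $\lambda$.} This is Weyl's limit point argument \cite{CL}. Write $B=Q_1^\dagger\Pi_2$, with $Q=(\vartheta,q)$ or $Q=(e,\mu,p)$. The values of $(Q,\Pi)$ at any radius are coordinates on the solution space, and
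\begin{equation}
4J=|\lambda Q+\Pi|^2-|\lambda Q-\Pi|^2 .
\end{equation}
So a subspace with $J\ge0$ has at most half the dimension. The solutions with $Q(\rho_1)=0$ form a half-dimensional space with $J\ge0$ for $\rho>\rho_1$. At a fixed radius, this space is the graph of a contraction $\lambda Q+\Pi\mapsto\lambda Q-\Pi$ which is holomorphic in $\lambda$. Any limit of these spaces as $\rho_1\to-\infty$ lies in $\mathcal D_\lambda$ by (a), and hence equals it. The limit is holomorphic by Vitali's theorem.

(c) \emph{$\mathcal D_0$ consists of the exponentially decaying static solutions, and $\mathcal D_\lambda\to\mathcal D_0$ as $\lambda\to0$ with $|\lambda|/\re\lambda$ bounded.} The first statement follows from section \ref{static}, and shows that $\mathcal D_0$ is also half-dimensional. For the second, a regular solution has $\int_{-\infty}^\rho\cH=J/\re\lambda\le|\lambda||B|/\re\lambda$. By Fatou's lemma, a limit of regular solutions is regular.

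(d) \emph{For imaginary $\lambda\ne0$, $\mathcal D_\lambda=0$.} This is proved in appendix \ref{real}.

\section{Boundary conditions}\label{bc}

\subsection{Asymptotic solutions}

In the scalar sector we eliminate $X$, $j$ and $u$ using \eqref{E1}, \eqref{E2} and \eqref{E4}. Then \eqref{C1}--\eqref{C3} and \eqref{E6}--\eqref{E8} form a first order system for $(\mu,e,p,\psi,\chi,v)$, with coefficients polynomial in $\kappa^2$ and $\Omega$. Each solution of the system at $\kappa=\Omega=0$ extends to a convergent Frobenius series in $\kappa^2$ and $\Omega$, entire in $\lambda$, with logarithms at resonances. Each power of $\Omega$ exchanges even and odd variables. This gives the basis in table \ref{tab2}. We suppress logarithms in the estimates below, since they never affect convergence.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|}
\hline
Mode & Leading behaviour & Interpretation\\ \hline\hline
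$Y_L$ & $\phi=z\chi=1$,\ \ $\mu=-\frac{\eps}{z(\Delta-2)}$,\ \ $u,e,\psi=O(r^{-2})$ & source for $\mathcal E$ (lapse)\\ \hline
$Y_E$ & $\kappa^2\mu=r^{-\Delta}$,\ \ $u,e,\psi,\chi=O(r^{-\Delta})$ & vev of $\mathcal E$\\ \hline
$Y_S$ & $v=r^{-z}$,\ \ $X=-\eps v$,\ \ $p=-(n-1)v$ & source for $\mathcal P_x$ (shift)\\ \hline
$Y_P$ & $v=j=-\zeta=r^{-n}$,\ \ $X=p=-\eps v$ & vev of $\mathcal P_x$\\ \hline
$Y_-$ & even variables $\propto r^{-\delta_-}$ & scalar operator source\\ \hline
$Y_+$ & even variables $\propto r^{-\delta_+}$ & scalar operator vev\\ \hline
\end{tabular}
\caption{Asymptotic modes in the scalar sector.}\label{tab2}
\end{table}

The term of order $\Omega$ in $Y_L$ has the same falloff as $Y_S$. No logarithm appears, because at this order the equations are solved by
\begin{equation}\label{YL}
X=p=0,\qquad j=zv,\qquad v=\Omega\mu/\eps .
\end{equation}
We adopt this choice. The shift is given by $\partial_xN^x=nr^z(X-p)$, so only $Y_S$ contributes to its constant term.

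For $z>n-2$ we have $\Delta-2<2z$ and $n<z+2$. Together with \eqref{ineq}, this shows that the only other resonances mixing a source with a vev are $Y_L$ into $Y_E$ and $Y_P$ into $Y_S$, apart from harmless mixing into $Y_+$, which is always allowed. Both require $z-n$ to be even.

For $n=2$ we can transform the asymptotic solution of \cite{AR} to our gauge. In the notation of that paper, the coefficient of $Y_L$ is $\frac12[f^--z(k_L^--k_T^-)]-\omega s_1^-/k$, and that of $Y_S$ is proportional to $ks_2^--\omega k_T^-$. These are the two diffeomorphism-invariant sources used there. The coefficients of $Y_E$ and $Y_P$ are $kc_t/2$ and $ic_x/2\eps$.

In the vector sector we again write $Y_S$ and $Y_P$ for the modes beginning with $\vartheta=r^{-z}$ and $\vartheta=r^{-n}$. They are the source and vev for $\mathcal P_y$. The modes beginning with $q=r^{z-1}$ and $q=r^{1-n-2z}$ are the source and vev for the energy flux, and we call them $Y_-$ and $Y_+$.

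All our boundary conditions exclude $Y_-$ and allow $Y_+$. For the energy density, Dirichlet conditions exclude $Y_L$ and Neumann conditions exclude $Y_E$. For the momentum density, Dirichlet conditions exclude $Y_S$ and Neumann conditions exclude $Y_P$. Thus ``Dirichlet'' always means fixed source, even when $z>n+2$ and the vev dominates in the shift.

\subsection{Boundary conditions with finite energy}\label{fin}

Give $\mathcal E$ Dirichlet conditions, and suppose that either
\begin{equation}\label{good}
\text{$\mathcal P_i$ is Neumann and $z>n$,}\qquad\text{or}\qquad\text{$\mathcal P_i$ is Dirichlet and $1<z<n+2$.}
\end{equation}
Then $\cH$ is integrable at infinity and $B\to0$ there, as we now check.

For $Y_E$ and $Y_+$, and for $Y_S$ when $z>n$, the quantities $u,e,\psi,\kappa\mu,\kappa\chi$ and all the odd variables fall off faster than $r^{-\Delta/2}$ by a power. This settles the first case. For $Y_P$ the leading terms in the $V_i$ cancel, leaving $V_i=O(r^{-n-2})$, and the even variables are $O(r^{-\Delta})$. The largest term in $\cH$ is then $r^\Delta\kappa^2|\zeta|^2\sim r^{z-n-2}$, which is integrable for $z<n+2$. In the last term of \eqref{Bsc}, the factor $p=O(r^{-n})$ from $Y_P$ multiplies $X-\eps\zeta$, which is $o(r^{-z})$ for every mode allowed in the second case. So $B\to0$. The vector sector works in the same way, since $Y_P$ has $(D+n)\vartheta=O(r^{-n-2})$ and $q=O(r^{-n-1})$.

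Now take a regular solution obeying these conditions. If $\re\lambda>0$, integrating \eqref{flux} gives $\int\cH=0$, so the solution vanishes. If $\lambda=0$ the same follows from \eqref{green}. Hence \emph{these boundary conditions admit no growing mode and no static mode}.

Equation \eqref{green} also holds for general time dependence, with $\lambda_2$ replaced by $\partial_t$. For solutions vanishing near $r=0$, it shows that the canonical energy $\int\varpi(\Psi,\partial_t\Psi)$ equals $\int\cH$, which is positive. The energy of an oscillating mode is its frequency times its norm, so this is the statement that there are no ghosts.

\subsection{Flux through infinity}\label{fluxinf}

Two allowed modes have divergent energy: $Y_L$, and $Y_P$ when $z>n+2$. The divergence comes entirely from their static parts. To see this, assume $z>n-2$, and consider $Y_S$ only if $z>n$. For any scalar mode $Y$ other than $Y_-$, table \ref{tab2} and \eqref{YL} show that the difference $Y(\lambda)-Y(0)$ satisfies
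\begin{equation}\label{diff}
u,e,\psi,\mu,\chi=O\big(r^{-\min(2z,\Delta)}\big),\qquad X,\ p,\ \kappa v,\ zv-j=O\big(r^{-z-1}\big).
\end{equation}
Both exponents exceed $\Delta/2$. So these differences have finite energy. By the estimates of section \ref{fin}, $B\to0$ on any sum of such differences and of modes allowed by one of the conditions \eqref{good}.

From \eqref{Bsc}, the symplectic flux is
\begin{equation}
r^{-\Delta}W=\eps(\bar e_1\psi_2-\bar\psi_1e_2)-\kappa^2(\bar\mu_1\phi_2-\bar\phi_1\mu_2)-n(\bar p_1X_2-\bar X_1p_2).
\end{equation}
The static modes have $e,\psi,\kappa^2\mu,\kappa^2\phi=O(r^{-2})$ and $p,X=O(r^{-n})$. The differences \eqref{diff} therefore make no contribution to $W$ at infinity. Between static modes $W$ is constant, and the only non-zero pairings are
\begin{equation}\label{pair}
W(Y_L,Y_E)=1,\qquad W(Y_P,Y_S)=-n\eps(z-n).
\end{equation}
In the vector sector the differences have $\vartheta,q=O(r^{-3\min(z,n)})$ and $\pi_\vartheta,\pi_q=O(r^{-z-\min(z,n)})$. The same conclusions hold, with $W(Y_P,Y_S)=-(z-n)$; here one uses that the fields in each difference are smaller than in the mode itself by $r^{-2z}$. In particular, all our boundary conditions conserve the inner product.

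\section{Stability for the remaining boundary conditions}\label{stab}

\subsection{The response matrix}

Fix a sector and a boundary condition. We call $Y_L$ a slow mode if $\mathcal E$ is Neumann, and $Y_P$ a slow mode if $\mathcal P_i$ is Dirichlet and $z>n+2$. Their partners are $Y_E$ and $Y_S$. Replacing each slow mode by its partner gives one of the finite-energy conditions of section \ref{fin}, which we call the reference condition.

Let $\re\lambda>0$ or $\lambda=0$. The space $\mathcal D_\lambda$ is half-dimensional and contains no non-zero solution obeying the reference condition. So for each vector $\xi$ of coefficients of the slow modes there is a unique regular solution
\begin{equation}
\Psi_\lambda[\xi]=\sum_i\xi_iY_i^{\rm slow}+(\text{modes allowed by the reference condition}).
\end{equation}
We define the response matrix by
\begin{equation}
(M(\lambda)\xi)_i=\lim_{r\to\infty}W\big(Y_i^{\rm slow},\Psi_\lambda[\xi]\big).
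\end{equation}
By \eqref{pair}, its entries are non-zero multiples of the coefficients of the partners. The growing modes are thus the null vectors of $M(\lambda)$, and we count them by the zeros of $\det M$ in $\re\lambda>0$. By (b), $M$ is holomorphic there. By (c), $M(\lambda)\to M(0)$ as $\lambda\to0$ with $|\lambda|/\re\lambda$ bounded.

The matrix $M(0)$ is diagonal, because static even and odd variables decouple. In the energy channel, the solution of section \ref{static} has $w=\kappa^2+\dots+\mathcal R_E\kappa^\Delta+\dots$. Then $\chi\to\Delta-2$, so the coefficient of $Y_L$ is $z(\Delta-2)$. By \eqref{E4}, that of $Y_E$ is $(n-1)k^\Delta\mathcal R_E/(\Delta-1)$. In the momentum channels the solution is $Y_P+k^{z-n}\mathcal RY_S$, up to a multiple of $Y_+$. The diagonal entries are therefore
\begin{equation}\label{M0}
M_E=\frac{(n-1)k^\Delta\mathcal R_E}{z(\Delta-1)(\Delta-2)},\quad
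M_L=-n\eps(z-n)k^{z-n}\mathcal R_L,\quad
M_T=-(z-n)k^{z-n}\mathcal R_T.
\end{equation}

To find their signs, note that $(1+b+a,\,1+b-a)$ equals $(\delta_+,\,2-\delta_-)$ in the energy channel and $(2z,\Delta)$ in the transverse channel. By \eqref{ineq} and $g_T<2z$, the only factors in \eqref{R} which can be negative are $\Gamma(-a)$ and $\Gamma\big(\frac12(1+b-a-g)\big)=\Gamma(1-\gamma)$, with $\gamma=\gamma_E$ or $\gamma_T$. The sign of $\Gamma(1-x)$ is $(-1)^{\fl x}$. Hence
\begin{equation}\label{signs}
\operatorname{sign}M_E=(-1)^{N_E},\qquad \operatorname{sign}M_L=(-1)^{N_L},\qquad \operatorname{sign}M_T=(-1)^{N_T},
\end{equation}
with the exponents given by \eqref{main}. Away from the excluded values of $z$, $M(0)$ is finite and invertible.

\subsection{Counting growing modes}

We now show that \emph{the number of zeros of $\det M$ in $\re\lambda>0$ equals the number of negative eigenvalues of $M(0)$}. With \eqref{signs}, this proves \eqref{main}. The statement is an analogue of the Kelvin--Tait--Chetaev theorem for damped mechanical systems \cite{Zajac}, with radiation towards $r=0$ playing the role of damping.

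The first step is an energy identity. The difference $\Phi=\Psi_\lambda[\xi]-\Psi_0[\xi]$ satisfies the constraints. By section \ref{fluxinf}, its energy
\begin{equation}
I(\lambda,\xi)=\int_{-\infty}^\infty\cH(\Phi,\Phi)\,d\rho\ \ge 0
\end{equation}
is finite. Equations \eqref{green} and \eqref{wr} give
\begin{equation}\label{sub}
\cH(\Phi,\Phi)=DB(\Phi,\Phi)+\lambda\varpi(\Phi,\Psi_\lambda)=D\big[B(\Phi,\Phi)+W(\Psi_0,\Psi_\lambda)\big]+\lambda\varpi(\Psi_\lambda,\Psi_\lambda).
\end{equation}
We multiply by $\bar\lambda$ and take the real part, which removes the last term, and then integrate. At small $r$ the boundary term is $J(\Psi_\lambda)$, which tends to zero by (a), plus terms containing the exponentially small $\Psi_0$. The latter are integrable in $\rho$, so they vanish along a sequence of radii. At infinity $B(\Phi,\Phi)\to0$, and $W(\Psi_0,\Psi_\lambda)\to\xi^\dagger[M(\lambda)-M(0)]\xi$ by \eqref{pair}. Therefore
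\begin{equation}\label{key}
\re\Big(\bar\lambda\,\xi^\dagger[M(\lambda)-M(0)]\xi\Big)=(\re\lambda)\,I(\lambda,\xi).
\end{equation}

The second step is a compactness property. Suppose that $\re\lambda_l>0$, that unit vectors $\xi_l$ converge to $\xi$, and that $I(\lambda_l,\xi_l)$ is bounded. \emph{Then $\lambda_l$ cannot tend to infinity or to a non-zero imaginary value, and if $\lambda_l\to0$ then $M(\lambda_l)\xi_l\to M(0)\xi$.}

To prove this, note that the solutions $\Psi_l=\Psi_{\lambda_l}[\xi_l]$ have uniformly bounded energy in each region $r<r_0$. Suppose $\lambda_l$ has a finite limit $\lambda$. Since the $\Psi_l$ solve linear ODEs with converging coefficients, every subsequence has a further subsequence converging to a solution with exponent $\lambda$. The limit is regular by Fatou's lemma. The asymptotic coefficients also converge, so the limit has slow coefficients $\xi\neq0$. By (d), $\lambda$ cannot be imaginary and non-zero. If $\lambda=0$, the limit must be $\Psi_0[\xi]$, which gives the last claim.

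Suppose instead that $|\lambda_l|\to\infty$. All the variables of $\Psi_l$ are bounded in $L^2$ on compact intervals of $\rho$. By \eqref{E1} and \eqref{E4}, $\mu$ and $\zeta$ tend to zero on such intervals. The bound on $I$ and the last two terms in \eqref{Hsc} then imply
\begin{equation}
\int r^\Delta\kappa^2\big(|\mu|^2+|\zeta|^2\big)\,d\rho<\infty\qquad\text{for }\Psi_0[\xi].
\end{equation}
But the integrand grows as $r^{\Delta-2}$ for $Y_L$ and as $r^{z-n-2}$ for $Y_P$. This forces $\xi=0$, a contradiction. In the vector sector the argument is the same, using $\vartheta=\pi_\vartheta/\Omega\to0$ and the fact that \eqref{Hvec} controls $r^\Delta\kappa^2|\vartheta|^2$.

The last step is to deform $M(\lambda)$ to $M(\lambda)+\tau\lambda$, with $\tau\ge0$. If a unit vector $\xi$ is annihilated by this matrix, \eqref{key} gives
\begin{equation}
I(\lambda,\xi)+\tau\frac{|\lambda|^2}{\re\lambda}=-\xi^\dagger M(0)\xi .
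\end{equation}
So at every zero of the determinant, both $I$ and $\tau|\lambda|$ are at most $\|M(0)\|$. For $\tau$ in a bounded interval, the zeros cannot approach infinity or a non-zero imaginary value. They cannot approach $0$ either, since $M(0)$ is invertible. They therefore stay in a compact subset of $\re\lambda>0$, and by the argument principle their number is independent of $\tau$.

Now let $\tau\to\infty$ and set $s=\tau\lambda$. At the zeros, $s$ is bounded and $\lambda\to0$. By the compactness property, every limit point of $s$ satisfies $\det[M(0)+s]=0$. Since $\re s\ge0$, it is a positive eigenvalue of $-M(0)$. Also, $\det[M(s/\tau)+s]$ converges to $\det[M(0)+s]$ locally uniformly in $\re s>0$. By Hurwitz's theorem, the number of zeros approaching each such eigenvalue equals its multiplicity. This completes the proof.

It remains to check positivity of the energy. Consider a time-dependent solution $\Psi$ which vanishes near $r=0$ and obeys the boundary conditions, with slow coefficients $\xi(t)$. Equation \eqref{sub} holds with $\lambda$ replaced by $\partial_t$. Since $\Psi$ contains no partner modes, integrating it gives
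\begin{equation}
\int\varpi(\Psi,\partial_t\Psi)\,d\rho=\xi^\dagger M(0)\xi+\int\cH\big(\Psi-\Psi_0[\xi],\Psi-\Psi_0[\xi]\big)\,d\rho .
\end{equation}
This is positive when $M(0)>0$, that is, whenever there is no growing mode.

\subsection{Stable ranges of $z$}

For $n=2$ we have $g_E=g_T$, and $dg_T/dz>\sqrt2$ while $d\delta_-/dz>-1$. Hence $\gamma_E$ and $\gamma_T$ increase with $z$. We have $\gamma_E=1,2,3$ at $z=2,z_1,10$, where $z_1=5.42\ldots$ is the root of
\begin{equation}
z(z-1)(6-z)^2=8
\end{equation}
between $5$ and $6$. We have $\gamma_T=1,2$ at $z=3+\sqrt{13}$ and $z=5+\sqrt{41}$. Neither reaches its next integer value before $z=14$. Equation \eqref{main} then gives table \ref{tab3}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
$\mathcal P_i$ & $\mathcal E$ & Range & Stable intervals\\ \hline\hline
Neumann & Dirichlet & $z>2$ & all $z>2$\\ \hline
Dirichlet & Dirichlet & $z>1$ & $(1,4)$,\ $(6,3+\sqrt{13})$,\ $(5+\sqrt{41},12)$, \dots\\ \hline
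Neumann & Neumann & $z>2$ & $(4,z_1)$,\ $(6,8)$,\ $(12,14)$, \dots\\ \hline
Dirichlet & Neumann & $z>1$ & $(6,3+\sqrt{13})$, \dots\\ \hline
\end{tabular}
\caption{Stability in four bulk dimensions. The lists are complete for $z<14$, apart from the excluded isolated values.}\label{tab3}
\end{table}

We draw the following conclusions.
\begin{itemize}
\item Neumann conditions for the momentum density alone are stable throughout $z>n$. For $n+2<z<n+4$ the Dirichlet condition has a growing mode, so there the momentum density rather than its source must be fixed. For $n=2$, normalizability had allowed both choices \cite{AR}.

\item For $n=2$ and $z<4$, $z\ne2$, Neumann conditions for the energy density give exactly one growing mode. Zeros of $\det M$ come in conjugate pairs, so its $\lambda$ is real, and $\lambda\propto k^z$ by scaling. This agrees with the three cases in \cite{AR} where that scaling was observed. In the fourth case, at $z=5/2$, the hard wall computation gave complex $\lambda$ and could not be followed to large $k$. Our result shows that without the wall $\lambda$ is real in that case too.

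\item It was suggested in \cite{AR} that this instability may be tied to the source for $\mathcal E$ having dimension zero. The dimension is zero for all $z$, so the stable intervals show that this is not sufficient for an instability. For $n=3$ a stable interval even adjoins the relativistic point. When $1<z<8/5$ we have $\lfloor\Delta/2\rfloor=2$, $\delta_-<2/5$ and $g_E<8/5$, so $N_E=0$.
\end{itemize}

These results concern the linearised theory. We have not treated the excluded values of $z$, where a logarithm or a static zero mode can appear. Nor have we asked whether the stable Neumann conditions extend to the nonlinear theory. In global AdS$_4$, non-standard boundary conditions are obstructed at second order \cite{WW}, and it would be interesting to know whether anything similar happens here.

\appendix

\section{Derivation of the scalar equations}\label{deriv}

After eliminating $A_t$, the action \eqref{act} is $\int(\pi^{ij}\dot h_{ij}+E^i\dot A_i-N\mathcal C-N^i\mathcal C_i)$. Here $\pi^{ij}=\sqrt h(K^{ij}-Kh^{ij})$ and
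\begin{align}
\mathcal C&=\sqrt h\Big(K_{ij}K^{ij}-K^2-R_h+2\Lambda+\tfrac14F_{ij}F^{ij}+\tfrac12m^2A_iA^i\Big)+\frac{E_iE^i}{2\sqrt h}+\frac{(\partial_iE^i)^2}{2m^2\sqrt h},\nonumber\\
\mathcal C_i&=-2\nabla_j\pi^j{}_i-E^jF_{ji}-A_i\partial_jE^j .
\end{align}
Our gauge is fixed algebraically, so the equations for the gauge-fixed components follow from the others by the Bianchi identities. We may therefore impose the gauge in the action. For the metric \eqref{gauge}, up to total derivatives,
\begin{equation}
\begin{split}
N\sqrt hR_h={}&r^n\exp(-u)\big[(n-1)(n-2\partial_x\beta)N+2(n-\partial_x\beta)(D-\beta\partial_x)N\big]\\
&-2r^{n-2}N\partial_x^2\exp u .
\end{split}
\end{equation}
Linearising the definition of $\psi$ in \eqref{evenvars} gives \eqref{C2}. Expanding to second order, the terms in the Lagrangian that contain even variables are
\begin{equation}
-2r^n\big[np\,\dot u-\kappa^2j\,\dot\mu-\eps(j-zv)\dot e\big]-r^\Delta\mathcal U+2r^\Delta\kappa^2\phi\big[(D+\Delta-2)\mu+u+\eps\chi\big],
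\end{equation}
with $\mathcal U$ given by \eqref{U} and $\psi$ by \eqref{C2}. Varying $\phi$ gives \eqref{C1}, and varying $\chi$ gives $\phi=z\chi-\psi$. Varying $u$, $\mu$ and $e$ gives \eqref{E4}, \eqref{E5} and \eqref{E6}.

The equation from varying $A_i$ is
\begin{equation}
\dot E^i=\mathcal L_{\vec N}E^i+\partial_j(N\sqrt hF^{ji})-m^2N\sqrt hA^i,
\end{equation}
and its radial component is \eqref{E2}. The two momentum constraints are
\begin{align}
K_{\hat\rho\hat\rho}+z\eps v&=(D+1)(p-j)-\kappa^2j/n,\label{M1}\\
K_{\hat\rho\hat\rho}+z\eps v&=-(D+n)j-(n-1)(X-j),\label{M2}
\end{align}
and their difference is \eqref{C3}. Finally, $2NK_{ij}=\dot h_{ij}-\mathcal L_{\vec N}h_{ij}$ gives $N^\rho=-r^z(X-j)$ and $\partial_xN^x=nr^z(X-p)$, together with
\begin{align}
K_{\hat\rho\hat\rho}&=\Omega u+(D+z)(X-j),\label{K1}\\
\Omega\,\partial_x\beta&=n(D+z)(X-p)+\kappa^2(X+j).\label{K2}
\end{align}
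Equations \eqref{K1} and \eqref{M2} give \eqref{E3}. Equation \eqref{K2}, with \eqref{shear} and \eqref{E2}, gives \eqref{E1}.

\section{The static connection coefficient}\label{conn}

Fix $g$, and let $K_1,K_2$ span the solutions of \eqref{model} that decay at large $\kappa$. Then
\begin{equation}\label{det}
\mathcal R(a,b)=-\frac{\det(F_{-a},G_b,K_1,K_2)}{\det(F_a,G_b,K_1,K_2)}
\end{equation}
is meromorphic in $(a,b)$. In our applications $a>0$ is not an integer and $b>\max(0,a-1)$. Any pole of $F_{\pm a}$ there has residue proportional to $G_b$, so both determinants are finite. The denominator is non-zero because section \ref{fin} excludes static modes. It is therefore enough to prove \eqref{R} for generic $0<a<1$ and $b>g$.

With $\Xi=\sqrt\kappa\,(f_1,f_2)^T$, the system \eqref{model} factorises as
\begin{equation}
(\partial_\kappa+\mathcal W)(\partial_\kappa-\mathcal W)\Xi=(1-c^2)\Xi,\qquad
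\mathcal W=\begin{pmatrix}(a+\frac12)/\kappa&c\\ c&(b+\frac12)/\kappa\end{pmatrix},
\end{equation}
where $c=g/(1+a+b)$. Reversing the two factors gives the same system with $(a,b)$ replaced by $(a+1,b+1)$. Shape invariant matrix superpotentials of this type, including the second factorisation obtained from $a\to-a$, are due to Nikitin and Karadzhov \cite{NK}.

The operator $\partial_\kappa-\mathcal W$ thus maps decaying solutions to decaying solutions of the shifted system. For generic parameters it maps each Frobenius solution to a multiple of the one whose exponent differs by an integer. Comparing leading terms, it sends $F_{-a}$ to $-2aF_{-a-1}$. Similarly $\partial_\kappa+\mathcal W$ sends $F_{a+1}$ to $(2a+2)F_a$, so $\partial_\kappa-\mathcal W$ sends $F_a$ to $(1-c^2)F_{a+1}/(2a+2)$. Hence
\begin{equation}
\mathcal R(a+1,b+1)=-\frac{1-c^2}{4a(a+1)}\,\mathcal R(a,b).
\end{equation}
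By definition $\mathcal R(-a,b)=1/\mathcal R(a,b)$. Applying the recursion at $(a,b)$ and at $(-a-1,b+1)$ gives
\begin{equation}\label{rec}
\mathcal R(a,b)=\frac{1-g^2/(1+b-a)^2}{1-g^2/(1+b+a)^2}\;\mathcal R(a,b+2).
\end{equation}

We also need the limit $b\to\infty$. For $0<a<1$ and $b>g$, consider
\begin{equation}
\int_0^\infty\frac{d\kappa}{\kappa}\Big[(\kappa f_1'+af_1)^2+(\kappa f_2')^2+b^2f_2^2+\kappa^2(f_1^2+f_2^2)+2g\kappa f_1f_2\Big]
\end{equation}
on real functions with $\kappa^af_1\to1$ as $\kappa\to0$. The integrand is non-negative, because
\begin{equation}\label{low}
b^2f_2^2+2g\kappa f_1f_2\ge-g^2\kappa^2f_1^2/b^2 .
\end{equation}
The Euler--Lagrange equations are \eqref{model}, so the decaying solution minimises the integral. Integrating by parts shows that the minimum is $-2a\mathcal R$.

At $g=0$ the solution is a Bessel function $K_a(\kappa)$, which gives $\mathcal R_0=4^{-a}\Gamma(-a)/\Gamma(a)<0$. Using it as a trial function, with $f_2=0$, bounds the minimum from above. Using \eqref{low} and rescaling $\kappa$ bounds it from below. Together,
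\begin{equation}
(1-g^2/b^2)^a\le\mathcal R(a,b)/\mathcal R_0\le1,
\end{equation}
so $\mathcal R\to\mathcal R_0$ as $b\to\infty$. Iterating \eqref{rec} and using
\begin{equation}
\prod_{l\ge0}\Big[1-\frac{g^2}{(s+2l)^2}\Big]=\frac1{\mathcal G(s)}
\end{equation}
gives \eqref{R}.

\section{Real frequencies}\label{real}

Let $\lambda\neq0$ be imaginary, and take $r$ small, so that $1\ll\kappa\ll|\Omega|$. Write $\|\Psi\|^2=r^{-\Delta}\cH$. In the scalar sector, \eqref{Hsc} shows that $u,e,\psi,X,j$ are $O(\|\Psi\|)$ and that $\mu,\chi,v,\zeta$ are $O(\|\Psi\|/\kappa)$.

By \eqref{E1}, \eqref{E2} and \eqref{E4}, $\Omega\,(e,\kappa\mu,\kappa\zeta)=O(\kappa\|\Psi\|)$. These three components can therefore be solved for in terms of $U_i,V_i$, and are smaller by a factor $\kappa/\Omega$. The remaining equations give
\begin{equation}\label{UV}
DU_i=-\Omega V_i+O(\kappa\|\Psi\|),\qquad DV_i=-\Omega U_i+O(\kappa\|\Psi\|).
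\end{equation}
For $U_1$, $U_2$ and $U_3$ this follows from \eqref{E9}, from \eqref{E6}, and from \eqref{E7} with \eqref{C1}. For the $V_i$, note first that \eqref{C3} gives $D\zeta=j+O(\|\Psi\|/\kappa)$. Then \eqref{E3} gives the equation for $V_1$. Equation \eqref{E8} gives $D(v+\zeta)=-\Omega(\chi+\mu)+O(\|\Psi\|/\kappa)$, and hence the equation for $V_3$. For $V_2$ we write \eqref{E2} as
\begin{equation}
n(zv-j+\eps\zeta)=-\Omega e-\kappa^2(v+\zeta)
\end{equation}
and differentiate using \eqref{C2}; the terms $\Omega\kappa^2(\chi+\mu)$ cancel. In the vector sector, \eqref{UV} follows at once from \eqref{vec}, with $U=((D+n)\vartheta,(D+1)q)$ and $V=-(\pi_\vartheta,\pi_q)$.

Set $Z_\pm=\frac12r^{(\Delta+z)/2}(U\mp V)$, so that $J=|Z_+|^2-|Z_-|^2$. Then
\begin{equation}
DZ=(\Omega\Sigma+\mathcal A)Z,\qquad \Sigma=\operatorname{diag}(\mathbf 1,-\mathbf 1),
\end{equation}
where $\mathcal A/\kappa$ is analytic in $1/\kappa$ and $\kappa/\Omega$ near zero. In particular $\mathcal A$ and all its $\rho$ derivatives are $O(\kappa)$. By \eqref{flux}, $J$ is constant, so $\mathcal A$ lies in the Lie algebra preserving $J$. Its diagonal blocks are therefore anti-Hermitian.

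We remove the off-diagonal blocks by the standard iteration \cite{Wasow}. Substitute $Z=\exp(T)\tilde Z$, where $T$ is off-diagonal and $[\Omega\Sigma,T]=-\mathcal A_{\rm off}$. This preserves the form of $J$ and tends to the identity as $r\to0$. It improves the bound on the off-diagonal blocks, and on their derivatives, by a factor $\kappa/|\Omega|\propto r^{z-1}$. After finitely many steps they are integrable in $\rho$ at $r=0$, while the diagonal blocks remain anti-Hermitian.

It follows that $|Z|$ is bounded away from zero for any non-zero solution. Thus $\cH\ge\text{const}\times r^{-z}$, which is not integrable at $r=0$. This proves property (d).

\end{document}
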